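\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}

\begin{document}
\title[Displacement convexity of entropy on the integers]{A short proof of the displacement convexity of entropy on the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the entropy of a probability measure on $\Z$ as an integral over the pairs of points that its quantile function separates. The displacement convexity theorem of Gozlan, Roberto, Samson and Tetali \cite{GRST} then follows by comparing integrands. We also give a short proof of the stronger ratio inequality from which they derived it.
\end{abstract}

\maketitle

\section*{Introduction}
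This note gives a short, self-contained proof of the main theorem of \cite{GRST}. That theorem is an entropic strengthening of the following discrete Pr\'ekopa-Leindler inequality \cite{KL}, which in turn implies the Four Functions Theorem of Ahlswede and Daykin \cite{AD}. For $x,y\in\Z$, write
\[
m_-(x,y)=\left\lfloor\frac{x+y}{2}\right\rfloor
\qquad\text{and}\qquad
m_+(x,y)=\left\lceil\frac{x+y}{2}\right\rceil .
\]

\begin{thm}[Klartag-Lehec]\label{thm:KL}
If four summable functions $f,g,h,k:\Z\to\R^+$ satisfy $f(x)g(y)\leq h(m_-(x,y))\,k(m_+(x,y))$ for all $x,y\in\Z$, then
\[
\Big(\sum_{\Z} f\Big)\Big(\sum_{\Z} g\Big)\leq\Big(\sum_{\Z} h\Big)\Big(\sum_{\Z} k\Big).
\]
\end{thm}

The entropy of a probability measure $\nu$ on $\Z$ relative to the counting measure $m$ is
\[
H(\nu|m)=\sum_{x\in\Z}\nu(x)\log\nu(x)\in[-\infty,0].
\]
We regard $(0,1)$, with Lebesgue measure $\P$, as a probability space. Given two probability measures $\nu_0,\nu_1$ on $\Z$, consider their quantile functions
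\[
X_i(u)=\min\{x\in\Z:\nu_i((-\infty,x])\geq u\},\qquad u\in(0,1),\quad i\in\{0,1\}.
\]
The law of $X_i$ is $\nu_i$, and the law $\pi$ of $(X_0,X_1)$ is the \emph{monotone coupling}. Let $\nu_\pm$ be the law of $X_\pm=m_\pm(X_0,X_1)$. The main theorem, \cite[Theorem 8]{GRST}, reads as follows.

\begin{thm}[Gozlan-Roberto-Samson-Tetali]\label{thm:main}
For all probability measures $\nu_0,\nu_1$ on $\Z$,
\begin{equation}\label{eq:main}
H(\nu_-|m)+H(\nu_+|m)\leq H(\nu_0|m)+H(\nu_1|m).
\end{equation}
\end{thm}

In \cite{GRST} the supports are assumed to be finite, which we shall not need. There, \eqref{eq:main} is obtained by Jensen's inequality from a ratio inequality (Theorem \ref{thm:ratio} below). The latter is proved by cutting the support of $\pi$ into maximal chains of overlapping fibres of $m_-$ and $m_+$, and inspecting the configurations that can occur along a chain. The simplest earlier proof known to us is that of Slomka \cite{Slo}, which also covers more general operations on $\Z^n$. It too passes through the ratio inequality, but treats one fibre at a time, using three lemmas on the support of $\pi$ and then five cases. Halikias, Klartag and Slomka \cite{HKS} have an elementary proof of Theorem \ref{thm:KL}, which does not address \eqref{eq:main}. Analogues of \eqref{eq:main} for densities on $\R^n$ are studied by Madiman, Melbourne and Roberto \cite{MMR}.

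To explain our approach, let us recall why the continuous statement, due to McCann \cite{McC}, is easy on the line. If $\nu$ has a smooth positive density on a compact interval and $X$ is its quantile function, a change of variables gives
\[
-H(\nu|\mathrm{Leb})=\int_0^1\log X'(u)\,du .
\]
The right-hand side is concave in $X$, and this is displacement convexity. On $\Z$ the quantile function is a step function, so its derivative is of no use. There is however a substitute in terms of increments:
\begin{equation}\label{eq:pairs}
-H(\nu|m)=\iint_{0<u<v<1}\1_{\{X(u)<X(v)\}}\,\frac{du\,dv}{v-u}.
\end{equation}
The weight $1/(v-u)$ does not depend on $\nu$. So it is enough to check that each pair $u<v$ is separated by at least as many of the functions $X_-,X_+$ as of the functions $X_0,X_1$, and this is almost immediate. Neither the ratio inequality nor a description of the support of $\pi$ is needed.

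Measuring a partition by the pairs it separates is a known idea: with a constant weight it gives the quantity $1-\sum\nu(x)^2$, see Ellerman \cite{Ell}. Formula \eqref{eq:pairs} is elementary calculus and we claim no priority for it, but we have not seen it applied to displacement convexity.

\bigskip

The note has three sections.

Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}, and then recalls how Theorem \ref{thm:KL} follows.

In Section \ref{sec:ratio} we prove the ratio inequality as well, replacing the cases in Slomka's argument by one identity.

Section \ref{sec:more} draws two more consequences from \eqref{eq:pairs}: the cases of equality in \eqref{eq:main}, and convexity at all times $t\in[0,1]$.

\section{Displacement convexity of entropy on $\Z$}\label{sec:main}
\subsection{A proof by pairs of quantiles}

\begin{lem}\label{lem:pairs}
If $X:(0,1)\to\Z$ is non-decreasing and has law $\nu$, then \eqref{eq:pairs} holds in $[0,+\infty]$.
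\end{lem}

\begin{proof}
If $\nu(x)>0$, the set $\{X=x\}$ is an interval, with endpoints $a<b$ such that $b-a=\nu(x)$. The contribution to \eqref{eq:pairs} of the points $u$ in this interval is
\begin{align*}
\int_a^b\!\!\int_b^1\frac{dv}{v-u}\,du
&=\int_a^b\big[\log(1-u)-\log(b-u)\big]\,du\\
&=\int_a^b\big[1+\log(1-u)\big]\,du-\nu(x)\log\nu(x).
\end{align*}
Sum over $x$, noting that $1+\log(1-u)$ is integrable on $(0,1)$ with integral $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $X_0,X_1,X_-,X_+$ are non-decreasing and integer valued. Fix $u<v$ and consider their increments $d_i=X_i(v)-X_i(u)$, $i\in\{0,1,-,+\}$. Then
\begin{equation}\label{eq:count}
\1_{\{d_0>0\}}+\1_{\{d_1>0\}}\ \leq\ \min(2,d_0+d_1)\ =\ \1_{\{d_->0\}}+\1_{\{d_+>0\}} .
\end{equation}
The inequality holds because $d_0,d_1$ are non-negative integers. If $d_0+d_1\leq1$, the equality follows from $d_-+d_+=d_0+d_1$. If $d_0+d_1\geq2$, then $(X_0+X_1)/2$ increases by at least $1$ from $u$ to $v$, so its floor and its ceiling both increase.

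Now integrate \eqref{eq:count} against $du\,dv/(v-u)$. By Lemma \ref{lem:pairs}, the result is
\[
-H(\nu_0|m)-H(\nu_1|m)\leq-H(\nu_-|m)-H(\nu_+|m).\qedhere
\]
\end{proof}

\subsection{From displacement convexity to the Klartag-Lehec Inequality}
For completeness, here is the duality argument of \cite{GRST}, written with the optimal choice of $\nu_0$ and $\nu_1$.

\begin{proof}[Proof of Theorem \ref{thm:KL}]
Decreasing $f$ and $g$ preserves the hypothesis, so by monotone convergence we may assume that they have finite supports. We may also assume that neither vanishes identically. Take $\nu_0=f/\sum f$ and $\nu_1=g/\sum g$. Then
\begin{align*}
\log\sum f+\log\sum g
&=\E\log\big[f(X_0)g(X_1)\big]-H(\nu_0|m)-H(\nu_1|m)\\
&\leq\E\log\big[h(X_-)k(X_+)\big]-H(\nu_-|m)-H(\nu_+|m)\\
&=\E\log\frac{h(X_-)}{\nu_-(X_-)}+\E\log\frac{k(X_+)}{\nu_+(X_+)},
\end{align*}
and the last line is at most $\log\sum h+\log\sum k$ by Jensen's inequality.
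\end{proof}

\section{The ratio inequality}\label{sec:ratio}
The proof above bypasses the following statement, \cite[Theorem 9]{GRST}. Since it is stronger than Theorem \ref{thm:main}, we show that it has a short proof too.

\begin{thm}[Gozlan-Roberto-Samson-Tetali]\label{thm:ratio}
For all probability measures $\nu_0,\nu_1$ on $\Z$,
\[
\sum_{(x,y)\in\mathrm{supp}(\pi)}
\frac{\nu_-(m_-(x,y))\,\nu_+(m_+(x,y))}{\nu_0(x)\,\nu_1(y)}\,\pi(x,y)\leq1 .
\]
\end{thm}

Observation $(*)$ below and the idea of bounding the sum over each fibre of $m_-$ separately are taken from \cite{Slo}. What we add is the identity \eqref{eq:product}, which removes the case analysis.

\begin{proof}
First observe that
\begin{equation}\tag{$*$}
\text{on each level set of $X_-$ or of $X_+$, one of $X_0,X_1$ is constant.}
\end{equation}
Otherwise, by monotonicity, the level set would contain points $u<v$ with $d_0>0$ and $d_1>0$, and \eqref{eq:count} would force both $d_->0$ and $d_+>0$.

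Let $(x,y)\in\mathrm{supp}(\pi)$ and $b=m_+(x,y)$. The event $B=\{X_+=b\}$ contains the non-empty event $C=\{X_0=x,\,X_1=y\}$. By $(*)$, one of the events $B\cap\{X_0=x\}$ and $B\cap\{X_1=y\}$ equals $B$, and the other then equals $C$. Hence
\begin{equation}\label{eq:product}
\frac{\nu_+(b)\,\pi(x,y)}{\nu_0(x)\,\nu_1(y)}
=\P(X_+=b\mid X_0=x)\;\P(X_+=b\mid X_1=y).
\end{equation}

Now fix $a$ with $\nu_-(a)>0$, and let $S(a)$ be the set of points of $\mathrm{supp}(\pi)$ at which $m_-=a$. By $(*)$ and the symmetry between $X_0$ and $X_1$, we may assume that all these points have the same first coordinate $x$. On $S(a)$ we have $m_+(x,y)=x+y-a$. Bounding the last factor of \eqref{eq:product} by $1$, we get
\[
\sum_{y\,:\,(x,y)\in S(a)}\frac{\nu_+(m_+(x,y))\,\pi(x,y)}{\nu_0(x)\,\nu_1(y)}
\leq\sum_{y\in\Z}\P(X_+=x+y-a\mid X_0=x)=1 .
\]
Multiplying by $\nu_-(a)$ and summing over $a$ finishes the proof.
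\end{proof}

\section{Equality cases and intermediate times}\label{sec:more}
In this section $\nu_0$ and $\nu_1$ have finite supports, so that all entropies are finite. The proof of Theorem \ref{thm:main} uses a single inequality, which makes the equality cases easy to read off.

\begin{cor}
Equality holds in \eqref{eq:main} if and only if no two points of $\mathrm{supp}(\pi)$ agree in one coordinate and differ by at least $2$ in the other.
\end{cor}

\begin{proof}
Let $D$ be the set of pairs $u<v$ for which one of $d_0,d_1$ is $0$ and the other is at least $2$. The two sides of the inequality in \eqref{eq:count} differ by $\1_D$, so the two sides of \eqref{eq:main} differ by $\iint_D du\,dv/(v-u)$. This is positive exactly when $D$ has positive measure, that is, when $\mathrm{supp}(\pi)$ contains two points as described.
\end{proof}

Finally, \eqref{eq:main} is the midpoint inequality for a function that is convex on the whole of $[0,1]$. For $t\in[0,1]$ and $\theta\in[0,1)$, let $\nu_t^\theta$ be the law of $\lfloor(1-t)X_0+tX_1+\theta\rfloor$, and set
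\[
\mathcal H(t)=\int_0^1H(\nu_t^\theta|m)\,d\theta .
\]
Then $\mathcal H(0)=H(\nu_0|m)$ and $\mathcal H(1)=H(\nu_1|m)$. Moreover $\nu_{1/2}^\theta$ is $\nu_-$ for $\theta<1/2$ and $\nu_+$ for $\theta\geq1/2$, so $2\mathcal H(1/2)=H(\nu_-|m)+H(\nu_+|m)$.

\begin{cor}
The function $\mathcal H$ is convex on $[0,1]$.
\end{cor}

\begin{proof}
For real numbers $r\leq s$, the set of $\theta\in[0,1)$ such that $\lfloor r+\theta\rfloor<\lfloor s+\theta\rfloor$ has measure $\min(1,s-r)$. Lemma \ref{lem:pairs} and Tonelli's theorem therefore give
\[
-\mathcal H(t)=\iint_{0<u<v<1}\min\big(1,(1-t)d_0+td_1\big)\,\frac{du\,dv}{v-u},
\]
where $d_i=X_i(v)-X_i(u)$ as before. The integrand is concave in $t$.
\end{proof}

\end{document}
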